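\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mec}{\textsc{mec}}

\begin{document}

\title{Rigorous bounds on the local excitations of a spin glass
in a weak field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the minimum energy clusters (\mec) of the Gaussian
Edwards-Anderson model in a uniform field $B$, in any dimension. For $d=3$
and weak fields, their mean energy is at least $cB^{2/5}$ whatever their
volume $V$. The power law decay in $V$ seen numerically for $B<0.4$ therefore
survives in no field at all. The ground state magnetization is at most
$CB^{3/5}$, and large \mec\ cost at most $CB^{8/5}$ per spin. A crossover to
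paramagnetic growth thus requires a volume of order $B^{-6/5}$ or more, which
rules out its proposed description by the scaling variable $BV$. More
generally, we prove an Imry-Ma inequality that bounds the response to the
field by the zero field stiffness, with the exponents of the droplet theory.
The existence of a de Almeida-Thouless line is not decided.
\end{abstract}

\maketitle

\emph{Introduction ---}
The low temperature order of a spin glass results from a delicate balance
between competing bonds, and a small perturbation can upset it. A uniform
magnetic field is the simplest such perturbation. How large must a region be
before it feels a weak field, and what then happens to its low lying
excitations? For the Edwards-Anderson (EA) model~\cite{EA}, the answers have
so far come from scaling arguments and simulations.

Experiments on an Ising spin glass have been read as showing no transition in
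a field~\cite{Mattsson}. Theory offers two pictures. In mean field, the spin
glass phase persists up to the de Almeida-Thouless (AT) line~\cite{AT}. In the
droplet picture~\cite{FH,BM}, one follows Imry and Ma~\cite{IM} and compares
the cost $\ell^\theta$ of reversing a region of size $\ell$ with its Zeeman
energy $B\ell^{d/2}$. The field wins beyond the length
\begin{equation}\label{eq:droplet}
\ell_B\sim B^{-2/(d-2\theta)} .
\end{equation}
Some simulations in $d=3$ support this scenario~\cite{YK,Sasaki}, while others
leave room for a transition~\cite{Janus}. On the rigorous side, disorder chaos
is known in zero field~\cite{Chatterjee}. In a Gaussian random field, replica
symmetry breaking has been proved for long range chains~\cite{FPR} and,
locally, for the EA model as $d\to\infty$~\cite{ALMP}. These results do not
cover a uniform field.

Lamarcq, Bouchaud and Martin~\cite{LBM} approached the problem through minimum
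energy clusters of volume $V\le64$ in $d=3$. For $B<0.4$ they found that the
energies decrease with $V$ as they do in zero field~\cite{LBMM}, and they took
this as the signature of spin glass order. At larger fields the energies turn
upwards. Their curves collapse as functions of $BV$ rather than $B\sqrt V$,
from which they inferred that a field acts much more strongly than the droplet
argument predicts. Krzakala and Parisi~\cite{KP} then studied the same
clusters on Bethe lattices, where the energies appear to reach a positive
plateau in the spin glass phase.

Here we treat these questions rigorously, on arbitrarily large lattices. We
show that the power law decay stops in every nonzero field, and that the $BV$
law cannot describe a crossover to paramagnetic growth. We know of no earlier
rigorous version of the bounds below. The main idea is to trade the field for
a small increase in the variance of the bonds. We first define the clusters
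and set up this comparison, then turn to the energies and the magnetization,
and finally to the crossover.

\bigskip
\emph{Minimum energy clusters ---}
Take a periodic cubic lattice of $N=L^d$ Ising spins, with $d\ge1$, $L\ge3$,
and
\begin{equation}
H=-\sum_{\langle xy\rangle}J_{xy}S_xS_y-B\sum_xS_x ,
\end{equation}
where the $J_{xy}$ are independent standard Gaussians. We apply a gauge
transformation with independent random signs $\eta_x$, which preserves all
excitation energies and all overlaps between ground states. The ground state
$\sigma$ is then the maximizer of
\begin{equation}
U_B(S)=\sum_eJ_eS_e+B\sum_x\eta_xS_x ,
\end{equation}
where $S_e=S_xS_y$ for a bond $e=\langle xy\rangle$, and $\eta$ is independent
of $J$. Ties are broken uniformly at random. Writing $\E$ for the disorder
average, the magnetization per spin is $m(B)=\E\,\eta_0\sigma_0$.

The \mec\ of volume $V$ is the connected set of $V$ sites, containing the
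origin, that is cheapest to reverse in $\sigma$. Its energy is $E(V,B)$, with
mean $\overline E(V,B)$. Let $Y$ be the least energy needed to reverse $S_0$
when all other spins are free to adjust. Clearly $E(V,B)\ge Y$ for every $V$.

Similarly, for $x\ne y$ let $W_{xy}$ be the least energy needed to reverse the
product $S_xS_y$. We measure the \emph{zero field} stiffness by
\begin{equation}
\eps_{xy}=\E\,W_{xy}\big|_{B=0},\qquad
\eps(\ell)=\min_{0<|x-y|_\infty\le\ell}\eps_{xy}.
\end{equation}
In the droplet picture $\eps(\ell)\sim\ell^\theta$ if $\theta<0$, while
$\eps(\ell)$ stays bounded away from zero if $\theta>0$. Neither behavior is
assumed unless we say so. Throughout, $c$ and $C$ are positive constants that
depend only on $d$, and $\Delta=B\sqrt{\pi/2}$.

\bigskip
\emph{Analytical method ---}
We use three classical results.
\begin{itemize}
\item Sudakov-Fernique~\cite{SF}: if two Gaussian vectors have the same means
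and $\E(X_i-X_j)^2\le\E(X'_i-X'_j)^2$ for all $i,j$, then
$\E\max X_i\le\E\max X'_i$.
\item Pr\'ekopa~\cite{Prekopa}: integrating out some of the variables of a
log-concave function gives a log-concave function.
\item Brascamp-Lieb~\cite{BL}: multiplying a Gaussian density by a log-concave
function, and normalizing, does not increase the variance of any linear form.
\end{itemize}
Our first lemma is the familiar bound on the flexibility of a bond~\cite{NS},
summed along a path.

\begin{lemma}\label{lem:path}
In the presence of arbitrary site fields independent of $J$,
\[
\Prob(W_{xy}\le t)\le |x-y|_1\,t/\sqrt{2\pi}.
\]
In particular $\eps(\ell)\ge1/(d\ell)$.
\end{lemma}

\begin{proof}
For a bond $e$, the optima under the constraints $S_e=+1$ and $S_e=-1$ differ
by $2J_e$ plus a quantity independent of $J_e$. They are therefore within $t$
of each other with probability at most $t/\sqrt{2\pi}$. If $W_{xy}\le t$, two
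configurations within $t$ of the optimum have opposite values of $S_xS_y$.
They then have opposite values of $S_e$ on some bond of a fixed shortest path
from $x$ to $y$, and a union bound gives the first claim. Integrating over $t$
gives $\E W_{xy}\ge\sqrt{\pi/2}\,/|x-y|_1$.
\end{proof}

The second lemma replaces the field by any Gaussian perturbation with larger
increments.

\begin{lemma}\label{lem:trade}
Let $U$ be a fixed function on a set $\Omega$ of configurations, and let
$\Lambda$ be a set of sites. Suppose that a centered Gaussian process $G$
satisfies
\[
\E\,[G(S)-G(S')]^2\ge\Delta^2\sum_{x\in\Lambda}(S_x-S'_x)^2
\qquad\text{for all }S,S'\in\Omega .
\]
Then $\E\max_\Omega\big[U+B\sum_{x\in\Lambda}\eta_xS_x\big]
\le\E\max_\Omega[U+G]$.
\end{lemma}

\begin{proof}
Realize $\eta_x$ as the sign of a standard Gaussian $g_x$, so that
$\E[\Delta g_x\,|\,\eta]=B\eta_x$. The maximum is convex in the fields, so by
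Jensen's inequality its mean can only increase when $B\eta_x$ is replaced by
$\Delta g_x$. Now apply Sudakov-Fernique.
\end{proof}

The third lemma measures the effect of adding bonds of arbitrary range. It
rests on the recently found concavity of the free energy in the bond
variances, and on the log-concavity of the disorder conditioned on replicas.
We take both ideas from Refs.~\cite{FPR,ALMP} and the works cited there, and
include the proof for completeness.

\begin{lemma}\label{lem:add}
In zero field the following hold.

(a) For any pairs of sites $x_k\ne y_k$ and independent standard Gaussians
$g_k$, independent of $J$,
\[
\E\max\Big[U_0+\Delta\sum_kg_kS_{x_k}S_{y_k}\Big]
\le\E\max U_0+\Delta^2\sum_k\frac1{\eps_{x_ky_k}} .
\]

(b) $\Prob(W_{xy}\le t)\le2t/\eps_{xy}$.
\end{lemma}

\begin{proof}
Let the $X_a$ be products of two spins and the $J_a$ independent centered
Gaussians of variances $v_a$. Set $Z(J)=\sum_S\exp\sum_aJ_aX_a(S)$ and
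$F(v)=\E\ln Z$. Integration by parts gives
$\partial F/\partial v_a=\frac12\E(1-\langle X_a\rangle^2)$, which is
continuous up to $v_a=0$.

Move $v$ along a straight line with all $v_a>0$, and put
$\alpha_a=\dot v_a/(2v_a)$. Writing $J_a$ as $\sqrt{v_a}$ times a standard
Gaussian, we have $\dot J_a=\alpha_aJ_a$ and $\ddot J_a=-\alpha_a^2J_a$. For
two replicas $S,S'$ let $K_a=J_aX_a(S)$ and $I=\{a:X_a(S)\ne X_a(S')\}$.
Differentiating twice, and using
$\E J_a\langle X_a\rangle=v_a\E(1-\langle X_a\rangle^2)$, we get
\begin{equation}\label{eq:second}
\ddot F=2\,\E\Big\langle\Big(\sum_{a\in I}\alpha_aK_a\Big)^2
-\sum_{a\in I}\alpha_a^2v_a\Big\rangle .
\end{equation}
Since $Z$ is gauge invariant, the density of $K$ given $S$ and $S'$ is
proportional to
\[
\exp\Big(-\sum_a\frac{K_a^2}{2v_a}+2\sum_{a\notin I}K_a-2\ln Z(K)\Big).
\]
Reversing all the $K_a$ with $a\in I$ is the gauge transformation by $SS'$,
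and it preserves this density. So $\sum_{a\in I}\alpha_aK_a$ has conditional
mean zero. As $\ln Z$ is convex, Brascamp-Lieb bounds its conditional variance
by $\sum_{a\in I}\alpha_a^2v_a$. Hence $\ddot F\le0$, and $F$ lies below its
tangent planes.

Now give the lattice bonds variance $\beta^2$, and raise the variance of the
new bonds from $0$ to $\beta^2\Delta^2$. The increase of $F/\beta$ is at most
\begin{equation}\label{eq:tangent}
\frac{\Delta^2}{2}\sum_kR_{x_ky_k},\qquad
R_{xy}=\beta\,\E\big(1-\langle S_xS_y\rangle^2\big),
\end{equation}
where the thermal average is that of the zero field EA model at inverse
temperature $\beta$.

To bound $R_{xy}$, let $Z_\pm$ be the partition functions of that model
restricted to $S_xS_y=\pm1$. Put $w=\beta^{-1}\ln(Z_+/Z_-)$, which is
symmetrically distributed by a gauge transformation at $x$. Define
\[
p(t)=\E\,\frac{1}{1+e^{\beta(t-w)}}
=2^{N-1}\,\E\,\frac{\exp(\beta\sum_eJ_e)}{Z_++e^{\beta t}Z_-}.
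\]
The second form is obtained by gauge transforming each of the $2^{N-1}$
configurations in $Z_+$ to the one with all spins up. Its integrand, including
the Gaussian weight, is log-concave in $(J,t)$. By Pr\'ekopa, $p$ is
log-concave. Since $p(0)=\frac12$ and $p'(0)=-R_{xy}/4$, we have
$p(t)\le\frac12e^{-R_{xy}t/2}$. Therefore
\[
\frac12\E|w|\le\frac1\beta\,\E\ln(1+e^{\beta w})
=\int_0^\infty p(t)\,dt\le\frac1{R_{xy}} .
\]
We insert this in (\ref{eq:tangent}) and let $\beta\to\infty$ at fixed $N$.
Then $|w|\to W_{xy}$ uniformly in $J$, and (a) follows.

The variable $W_{xy}$ has no atoms, since it equals one of finitely many
nonzero linear forms in $J$. In the same limit, then,
$2p(t)\to\Prob(W_{xy}>t)=:e^{-\psi(t)}$ for $t\ge0$. Thus $\psi$ is convex
with $\psi(0)=0$, so $\psi(s)\ge s\psi(t)/t$ for $s\ge t$. This gives
$\eps_{xy}\le t+t/\psi(t)$. For $t\le\eps_{xy}/2$ we conclude that
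$\Prob(W_{xy}\le t)\le\psi(t)\le2t/\eps_{xy}$. For larger $t$, (b) is trivial.
\end{proof}

\bigskip
\emph{Energies of \mec\ ---}
The weak field data of Ref.~\cite{LBM} are compatible with
$\overline E\sim V^{\theta_f/d_f}$, where $\theta_f\approx-0.13$ and
$d_f\approx2$. We first show that such a decay must stop, whatever the shape
of the clusters.

\begin{theorem}\label{thm:floor}
For $0<B\le1$, $L\ge B^{-2/(d+2)}$ and every $V$,
\begin{equation}\label{eq:floor}
\overline E(V,B)\ge\E\,Y\ge c\,B^{2/(d+2)} .
\end{equation}
More precisely, for any integer $\ell\le L$ with $u:=B\ell^{(d+2)/2}\le1$,
\begin{equation}\label{eq:tail}
\Prob\Big(Y\le\frac{u^{3/2}}{2\ell}\Big)
\le(3d+5)\sqrt u+\sqrt2\,\ell^{-d/2}.
\end{equation}
\end{theorem}

The reason is the following. A cheap excitation is unlikely to have a wall
near the origin, so it must reverse most of a surrounding cube. The field in
that cube then spreads its energy over a wide range. The difficulty is that
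both the ground state and the excitation adapt to the field, and
Lemma~\ref{lem:trade} controls this adaptation.

\begin{proof}
Let $\Lambda=\{0,\dots,\ell-1\}^d$, $n=\ell^d$ and $b=B\sqrt n$, so that
$u=b\ell$. Let $U'$ be $U_B$ with the field switched off in $\Lambda$ only.
Let $\tau^\pm$ maximize $U'$ under the constraint $S_0=\pm1$. These two
configurations are chosen independently of the signs $\eta_x$, $x\in\Lambda$.
Define
\[
D^\pm=\max_{S_0=\pm1}U_B-U_B(\tau^\pm)\ge0 .
\]

We first bound $\E D^\pm$. Join $0$ to each $x\in\Lambda$ by a path of at most
$|x|_1$ bonds, and let $k_e$ be the number of paths through $e$. Then
$\sum_ek_e\le nd\ell/2$. If $S_0=S_0'$ and $S_x\ne S_x'$, then $S_e\ne S'_e$
for some bond on the path to $x$. So
\[
G(S)=\Delta\sum_e\sqrt{k_e}\,g_eS_e
\]
satisfies the hypothesis of Lemma~\ref{lem:trade} on $\Omega=\{S_0=\pm1\}$,
for either sign. We apply that lemma with $J$ and the fields outside $\Lambda$
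held fixed. In law, adding $G$ multiplies each $J_e$ by
$(1+\Delta^2k_e)^{1/2}\le1+\Delta^2k_e/2$. This changes any constrained
maximum by at most $\frac12\Delta^2\sum_ek_e|J_e|$. Since
$\E U_B(\tau^\pm)=\E U'(\tau^\pm)$ and $\E|J_e|=\sqrt{2/\pi}$,
\begin{equation}\label{eq:D}
\E D^\pm\le\sqrt{\frac\pi8}\,B^2\sum_ek_e\le\frac d3\,bu .
\end{equation}

Next let $Q=\{x\in\Lambda:\tau^+_x\ne\tau^-_x\}$ and
$T_0=U'(\tau^+)-U'(\tau^-)$. We have
\[
Y=|T+D^+-D^-|,\qquad T=T_0+2B\xi,\qquad\xi=\sum_{x\in Q}\eta_x\tau^+_x .
\]
Given $J$ and the fields outside $\Lambda$, the variable $\xi$ is a sum of
$|Q|$ independent signs. Put $y=b\sqrt u$ and $s=y+bu^{-1/3}$. If $Y\le y/2$,
then at least one of the following four events occurs.

(i) $D^++D^->y/2$. By (\ref{eq:D}) and Markov's inequality, this has
probability at most $(4d/3)\sqrt u$.

(ii) $|T|\le y$ and $|Q|\ge n/2$. The possible values of $T$ are spaced by
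$4B$, and each has conditional probability at most $|Q|^{-1/2}$. The
probability is thus at most $(y/2B+1)\sqrt{2/n}=\sqrt{u/2}+\sqrt{2/n}$.

(iii) $|T|\le y$ and $|T_0|>s$. Then $|2B\xi|>bu^{-1/3}$, which by Chebyshev's
inequality has probability at most $4u^{2/3}\le4\sqrt u$.

(iv) $|T_0|\le s$ and $|Q|<n/2$. For $x\in\Lambda\setminus Q$, the
configurations $\tau^+$ and $\tau^-$ have opposite values of $S_0S_x$, and
both are within $s$ of the maximum of $U'$. Hence $W_{0x}\le s$ in the model
$U'$ for more than $n/2$ sites of $\Lambda$. By Lemma~\ref{lem:path}, the mean
number of such sites is at most $(nd\ell/2)\,s/\sqrt{2\pi}$. As
$\ell s=u^{3/2}+u^{2/3}\le2\sqrt u$, Markov's inequality bounds the
probability by $0.8\,d\sqrt u$.

Adding the four bounds gives (\ref{eq:tail}), because $y/2=u^{3/2}/(2\ell)$.

To deduce (\ref{eq:floor}), let $u_0=[4(3d+5)]^{-2}$ and
$\ell=\lfloor(u_0/B)^{2/(d+2)}\rfloor$. For $B$ below some $B_0(d)>0$ we have
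$\ell^d\ge32$ and $2^{-(d+2)/2}u_0\le u\le u_0$. The right side of
(\ref{eq:tail}) is then at most $\frac12$, so
$\E Y\ge u^{3/2}/(4\ell)\ge cB^{2/(d+2)}$. For $B\ge B_0$, reversing the
single spin $S_0$ shows that $Y\ge2(B_0-\sum_{e\ni0}|J_e|)_+$, whose mean is a
positive constant.
\end{proof}

For an upper bound, let $k=\lceil V^{1/d}\rceil$, and let $A$ consist of the
first $V$ sites of $\{0,\dots,k-1\}^d$ in lexicographic order. This set is
connected, contains the origin, and has at most $2dk^{d-1}$ boundary bonds.
Reversing it costs
$2\sum_{e\in\partial A}J_e\sigma_e+2B\sum_{x\in A}\eta_x\sigma_x$. By
translation invariance,
\begin{equation}\label{eq:cube}
\overline E(V,B)\le CV^{1-1/d}+2B\,m(B)\,V .
\end{equation}
The slope of any linear growth is thus at most $2Bm(B)$. Houdayer and
Martin~\cite{HM} observed, within the droplet picture, that this Zeeman term
is of order $B^2V$. To use (\ref{eq:cube}) without such assumptions, we need a
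bound on $m$.

\bigskip
\emph{Magnetization ---}
The next result is a rigorous form of the Imry-Ma argument. Its first term is
the linear response inside boxes of size $\ell$. Its second term comes from
reversing entire boxes.

\begin{theorem}\label{thm:mag}
For every $B>0$ and every integer $\ell\le L$,
\begin{equation}\label{eq:IM}
m(B)\le\frac{2\pi B}{\eps(\ell)}+\frac{2}{\ell^{d/2}} .
\end{equation}
In particular, for $0<B\le1$ and $L\ge B^{-2/(d+2)}$,
\begin{align}
m(B)&\le(4\pi d+2)\,B^{d/(d+2)},\label{eq:mag}\\
\overline E(V,B)&\le CV^{1-1/d}+CB^{(2d+2)/(d+2)}\,V.\label{eq:ceiling}
\end{align}
\end{theorem}

\begin{proof}
Divide the lattice into boxes $\Lambda$ with sides between $\ell$ and
$2\ell-1$. Choose a central site $o_\Lambda$ in each, and write $o(x)$ for the
center of the box containing $x$. Then $|x-o(x)|_\infty\le\ell$. With
independent standard Gaussians $g_x$ and $g_\Lambda$, set
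\[
G(S)=\Delta\sum_{x\ne o(x)}g_xS_xS_{o(x)}
+\Delta\sum_\Lambda\sqrt{|\Lambda|}\,g_\Lambda S_{o_\Lambda}.
\]
If $S_x\ne S'_x$, then either $S_{o(x)}$ or $S_xS_{o(x)}$ differs between $S$
and $S'$. So $G$ satisfies the hypothesis of Lemma~\ref{lem:trade} for all
sites and all configurations.

The second sum in $G$ raises the maximum by at most
$\Delta\sum_\Lambda\sqrt{|\Lambda|}\,|g_\Lambda|$, whose mean is at most
$BN\ell^{-d/2}$. The first sum is covered by Lemma~\ref{lem:add}(a). Writing
$\Phi(B)=N^{-1}\E\max U_B$, we obtain
\[
\Phi(B)-\Phi(0)\le\frac{\pi B^2}{2\eps(\ell)}+\frac{B}{\ell^{d/2}} .
\]
Using the ground state at field $B$ as a trial state at field $2B$ gives
$Bm(B)\le\Phi(2B)-\Phi(B)$. Using a zero field ground state as a trial state
gives $\Phi(B)\ge\Phi(0)$. Thus $Bm(B)\le\Phi(2B)-\Phi(0)$, which proves
(\ref{eq:IM}).

For (\ref{eq:mag}), take $\ell=\lceil B^{-2/(d+2)}\rceil$ and use
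$\eps(\ell)\ge1/(d\ell)$. Then (\ref{eq:ceiling}) follows from
(\ref{eq:cube}).
\end{proof}

Write $m\sim B^{1/\delta}$. Eq.~(\ref{eq:mag}) states that $\delta\le1+2/d$.
For $d=1$ this is the value $\delta=3$ found by Chen and Ma~\cite{CM}.

Any information on the zero field stiffness sharpens the bound. Suppose that
$\eps(\ell)\ge\Upsilon\ell^\theta$ for all $\ell$ and $L$, with
$-1\le\theta\le0$. For $B\le\Upsilon$ and $L$ large, the choice
$\ell=\lceil(\Upsilon/B)^{2/(d-2\theta)}\rceil$, which is the length
(\ref{eq:droplet}), gives
\begin{equation}\label{eq:delta}
m(B)\le C\,(B/\Upsilon)^{d/(d-2\theta)} .
\end{equation}
So the droplet value $\delta=1-2\theta/d$ is an upper bound, with no
hypothesis on the shape or the independence of the excitations. In $d=2$, if
$\eps$ scales with the accepted exponent $\theta\approx-0.282$, then the early
estimate $\delta\approx1.48$~\cite{Rieger} cannot be asymptotic. This agrees
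with the later numerical analysis of Liers and Martin~\cite{LM}. If instead
$\eps(\ell)\ge\Upsilon>0$, as expected in $d=3$, then $m(B)\le2\pi B/\Upsilon$
in the thermodynamic limit.

\bigskip
\emph{Crossover volume ---}
Ref.~\cite{LBM} describes the data by
\begin{equation}\label{eq:collapse}
\overline E(V,B)=\overline E(V_B,B)\,f(V/V_B),
\end{equation}
with $V_B\propto1/B$ and with linear growth in the paramagnetic regime
$V\gg V_B$. We let $L\to\infty$ first, along a subsequence on which the
averages converge.

\begin{corollary}
Suppose that (\ref{eq:collapse}) holds for all small $B$, even if only as a
lower bound, and that $f(x)\ge ax$ for large $x$ with $a>0$ independent of
$B$. Then
\begin{equation}\label{eq:VB}
V_B\ge\frac{a\,\overline E(V_B,B)}{2B\,m(B)}\ge c\,a\,B^{-2d/(d+2)} .
\end{equation}
In particular, $V_B\propto1/B$ is impossible for $d\ge3$.
\end{corollary}

\begin{proof}
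Divide (\ref{eq:cube}) by $V$ and let $V\to\infty$. This gives
$a\overline E(V_B,B)/V_B\le2Bm(B)$. Now use (\ref{eq:floor}) and
(\ref{eq:mag}).
\end{proof}

In $d=3$, the crossover volume thus diverges at least as fast as $B^{-6/5}$.
If one also accepts the fit $\overline E(V_B,B)\sim V_B^{-0.065}$ of
Ref.~\cite{LBM}, the exponent $6/5$ rises to $1.5$. If the zero field model is
stiff, $\eps(\ell)\ge\Upsilon>0$, the first inequality in (\ref{eq:VB})
becomes
\begin{equation}
B^2V_B\ge\frac{a}{4\pi}\,\Upsilon\,\overline E(V_B,B).
\end{equation}
This is the Fisher-Huse criterion in the variable $B\sqrt V$, obtained here
for clusters that may be fractal.

The corollary concerns $V\gg V_B$. In finite samples we can also examine the
regime of fixed $BV$. Let $\tau$ be the zero field ground state, oriented so
that $\tau_0=\sigma_0$. Let $A$ be the zero field \mec\ of volume $V$, and let
$\tau^A$ be $\tau$ with $A$ reversed. Then $U_B(\sigma)-U_B(\tau^A)$ is the
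energy of this excited state above the true ground state in the field.

\begin{theorem}\label{thm:finite}
For every $B>0$, every site $x$ and every $V\le N$,
\begin{gather}
\Prob(\sigma_x\ne\tau_x)\le\frac{11\,B\sqrt N}{\eps(L)},\label{eq:rigid}\\
\E\,\big|U_B(\sigma)-U_B(\tau^A)-E(V,0)\big|
\le2B\sqrt V+\frac{\pi B^2N}{\eps(L)} .\label{eq:shift}
\end{gather}
\end{theorem}

\begin{proof}
Let $\tau^\pm$ be the two zero field ground states, with $\tau_0^\pm=\pm1$,
and let $D^\pm(B)=\max_{S_0=\pm1}U_B-U_B(\tau^\pm)\ge0$. Apply
Lemma~\ref{lem:trade} on $\{S_0=\pm1\}$ with $G=\Delta\sum_{x\ne0}g_xS_0S_x$.
Since $U_0+G$ is invariant under global reversal, the constraint does not
affect its maximum. Lemma~\ref{lem:add}(a) then gives
\begin{equation}\label{eq:D2}
\E\,[D^+(B)+D^-(B)]\le\pi B^2N/\eps(L).
\end{equation}
We have the identity
\[
U_B(\sigma)-U_B(\tau^A)=E(V,0)+D^{\sigma_0}(B)+2B\sum_{x\in A}\eta_x\tau_x .
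\]
The set $A$ and the pair $\tau^\pm$ depend only on $J$, so the absolute value
of the last sum has mean at most $\sqrt V$. This proves (\ref{eq:shift}).

Next let $X=U_0(\tau)-U_0(\sigma)\ge0$. Optimality of $\sigma$ gives
$B\sum_x\eta_x(\sigma_x-\tau_x)\ge X$. Hence
\[
D^{\sigma_0}(2B)\ge U_{2B}(\sigma)-U_{2B}(\tau)\ge-X+2X=X,
\]
and $\E X\le4\pi B^2N/\eps(L)$ by (\ref{eq:D2}). If $\sigma_x\ne\tau_x$, the
zero field energy $W_{0x}$ is at most $X$. By Markov's inequality and
Lemma~\ref{lem:add}(b), for any $t>0$,
\[
\Prob(\sigma_x\ne\tau_x)\le\frac{4\pi B^2N}{t\,\eps(L)}+\frac{2t}{\eps(L)} .
\]
The choice $t=\sqrt{2\pi N}\,B$ gives (\ref{eq:rigid}).
\end{proof}

Since $\eps(L)\ge1/(dL)$, a sample with $L\ll B^{-2/(d+2)}$ keeps its zero
field order. In $d=3$ this covers all $N\ll B^{-6/5}$, so $BN$ and $BV$ may be
fixed or even diverge. In that range the mean energy shift (\ref{eq:shift}) is
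$o(B^{2/5})$. For a stiff model the right sides of both (\ref{eq:rigid}) and
(\ref{eq:shift}) vanish as soon as $N\ll B^{-2}$. Note that $\tau^A$ differs
from $\sigma$ on a set that need not be connected or have exactly $V$ sites.
Eq.~(\ref{eq:shift}) therefore follows a given excited state into the field,
and is not a bound on $E(V,B)$ itself.

\bigskip
\emph{Conclusions ---}
For the three dimensional EA model on large lattices and $0<B\le1$, we have
proved, with no assumption on the nature of the ordered phase, that
\[
cB^{2/5}\le\overline E(V,B)\le CV^{2/3}+CB^{8/5}V\qquad\text{for all }V .
\]
If spin glass order is identified by a power law decay of the \mec\ energies,
the lower bound replaces the numerical estimate $B_c<0.4$ of Ref.~\cite{LBM}
by $B_c=0$. Together, the two bounds exclude a crossover to paramagnetic
growth governed by $BV$. Our constants are too crude to constrain data at
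$B\ge0.1$ and $V\le64$, and we have not excluded an approximate collapse over
a bounded range of $BV$. Such a collapse, however, cannot extend to the
paramagnetic regime, so it is not evidence that a weak field destroys the spin
glass phase.

The existence of an AT line remains open. Theorem~\ref{thm:floor} allows the
energies to settle on a positive plateau, as they appear to do on Bethe
lattices~\cite{KP}. The natural next question is whether the slope of
$\overline E(V,B)$ at large $V$, now known to be at most $CB^{8/5}$, is
strictly positive for every $B>0$.

\begin{thebibliography}{99}
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F \textbf{5}, 965
(1975).
\bibitem{Mattsson} J. Mattsson, T. Jonsson, P. Nordblad, H. A. Katori, and
A. Ito, Phys. Rev. Lett. \textbf{74}, 4305 (1995).
\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, J. Phys. A \textbf{11},
983 (1978).
\bibitem{FH} D. S. Fisher and D. A. Huse, Phys. Rev. Lett. \textbf{56}, 1601
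(1986).
\bibitem{BM} A. J. Bray and M. A. Moore, in \emph{Heidelberg Colloquium on
Glassy Dynamics}, Lecture Notes in Physics Vol. 275 (Springer, Berlin, 1986),
p. 121.
\bibitem{IM} Y. Imry and S.-K. Ma, Phys. Rev. Lett. \textbf{35}, 1399 (1975).
\bibitem{YK} A. P. Young and H. G. Katzgraber, Phys. Rev. Lett. \textbf{93},
207203 (2004).
\bibitem{Sasaki} M. Sasaki, K. Hukushima, H. Yoshino, and H. Takayama,
cond-mat/0702302.
\bibitem{Janus} M. Baity-Jesi \emph{et al.}, arXiv:1403.2622.
\bibitem{Chatterjee} S. Chatterjee, arXiv:2301.04112.
\bibitem{FPR} S. Franz, G. Parisi, and F. Ricci-Tersenghi, arXiv:2612.47081;
for the concavity see Lemma 1.1.
\bibitem{ALMP} P. M. Aronow, P. Lopatto, E. Marinari, and G. Parisi,
arXiv:2612.47098; for the concavity see Secs. 1.4 and 4.
\bibitem{LBM} J. Lamarcq, J.-P. Bouchaud, and O. C. Martin, Phys. Rev. B
\textbf{68}, 012404 (2003), cond-mat/0208100.
\bibitem{LBMM} J. Lamarcq, J.-P. Bouchaud, O. C. Martin, and M. M\'ezard,
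Europhys. Lett. \textbf{58}, 321 (2002).
\bibitem{KP} F. Krzakala and G. Parisi, cond-mat/0304590.
\bibitem{SF} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}
(Springer, New York, 2007), Sec. 2.2; S. Chatterjee, math/0510424.
\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335
(1973).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366
(1976), Theorem 4.1.
\bibitem{NS} C. M. Newman and D. L. Stein, Commun. Math. Phys. \textbf{224},
205 (2001).
\bibitem{HM} J. Houdayer and O. C. Martin, Phys. Rev. Lett. \textbf{82}, 4934
(1999).
\bibitem{CM} H.-H. Chen and S.-K. Ma, J. Stat. Phys. \textbf{29}, 717 (1982).
\bibitem{Rieger} H. Rieger, L. Santen, U. Blasum, M. Diehl, M. J\"unger, and
G. Rinaldi, J. Phys. A \textbf{29}, 3939 (1996).
\bibitem{LM} F. Liers and O. C. Martin, arXiv:0704.1626.
\end{thebibliography}

\end{document}
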